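\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)},itemsep=2pt}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mS}{\mathcal{S}}
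\newcommand{\mW}{\mathcal{W}}
\newcommand{\bE}{\mathtt{E}}
\newcommand{\KK}{K\!K}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\Lloc}{\Lip^*_{\mathrm{loc}}}

\title{The Kasparov product without regularity or positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a criterion for a symmetric operator $\D$ on a Hilbert module to represent the Kasparov product of two symmetric operators $\D_1$ and $\D_2$. Kucerovsky's positivity condition and its local variants are replaced by a local G\aa rding inequality along the segment from $\D_1\hot1$ to $\D$. This inequality holds whenever the cross term of these two operators obeys the Cauchy--Schwarz lower bound with a constant less than one, up to first-order errors. Both the constant and the order are sharp. The algebras may be noncommutative, and none of the three operators has to be self-adjoint or regular. In particular, we remove the regularity hypothesis from van den Dungen's product theorem for submersions of open manifolds, and we extend that theorem to compositions of submersions and to operators other than the tensor sum.
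\end{abstract}

\section{Introduction}

Consider a submersion $\pi\colon M\to B$ of open manifolds and two symmetric first-order differential operators: an operator $\D_V$ on $M$ which is elliptic along the fibres, and an elliptic operator $\D_B$ on $B$. One expects their Kasparov product to be given by the tensor sum $\D_V\hot1+1\hot_\nabla\D_B$. For compact fibres this was proved by Kaad and van Suijlekom \cite{KS18,KS20}. Van den Dungen \cite{vdD22} allowed non-compact and incomplete fibres, provided that $\D_V$ is \emph{regular} as an operator on a Hilbert $C_0(B)$-module. He also showed that regularity already fails on a flat strip from which a half-line has been removed.

These results belong to a general recognition problem. Given operators $\D_1$ on $E_1$ and $\D_2$ on $E_2$ which define classes in $\KK$-theory, when does an operator $\D$ on $E_1\hot E_2$ represent their product? Write $S:=\D_1\hot1$. For self-adjoint operators, Kucerovsky \cite{Kuc97} showed that it suffices to have a connection condition, a domain condition, and a lower bound for the form $\la S\psi|\D\psi\ra+\la\D\psi|S\psi\ra$. Kaad and van Suijlekom \cite{KS19} extended this to the half-closed modules of Hilsum \cite{Hil10}, using cut-offs which commute with $\D_1$. The most general criteria known to us are those of van den Dungen \cite{vdD23}, which contain the main theorem of \cite{vdD22}. They concern regular symmetric operators, and are based on the local positivity condition
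\begin{equation}\label{eq:vdD}
\la Su_n\psi|\D u_n\psi\ra+\la\D u_n\psi|Su_n\psi\ra\geq-c_n\big\la u_n\psi\big|(1+\D^*\D)^{\frac12}u_n\psi\big\ra ,
\end{equation}
where $\{u_n\}$ is an almost idempotent approximate unit. On top of \eqref{eq:vdD}, they require either a differentiability condition on the $u_n$, or an additional coercive term on the right-hand side.

In this article we dispense with both regularity and positivity. Besides the connection condition, we only ask for a sequence of cut-offs $a_n$ with $a_n\Dom\D\subset\Dom S$ such that
\begin{equation}\label{eq:intro}
h\|\D a_n\psi\|\leq C_n\Big(\big\|\big((1-h)S+h\D\big)a_n\psi\big\|+\|\psi\|\Big),\qquad 0<h\leq1 .
\end{equation}
Our main result, Theorem~\ref{thm:main}, states that $[\D]$ is then the Kasparov product of $[\D_1]$ and $[\D_2]$. As in \cite{vdD23}, the representation on $E_1$ is assumed to be essential. It follows that \eqref{eq:vdD} is sufficient by itself (Corollary~\ref{coro:positivity}), but much less is needed. On a Hilbert space, for instance, \eqref{eq:intro} holds if the vectors $\phi=a_n\psi$ satisfy
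\[
\re\la S\phi|\D\phi\ra\geq-\kappa_n\|S\phi\|\,\|\D\phi\|-c_n\|\psi\|\big(\|S\phi\|+\|\D\phi\|+\|\psi\|\big)
\]
for some $\kappa_n<1$ (Corollary~\ref{coro:angle}). The earlier positivity conditions are special cases of $\kappa_n=0$. For $\kappa_n=1$ the inequality always holds, and the conclusion can fail.

The article is organised as follows. In Section~\ref{sec:class} we assign a $\KK$-class to an operator which need not be regular, and so may have no bounded transform. We double the module and add a potential $w^{-1}$, where $w$ is a strictly positive element of the algebra. The result is always regular and self-adjoint, with compact resolvent. Doubling and adding an unbounded multiplier was used in \cite[\S6]{vdD18} to make the resolvent of an already self-adjoint operator compact, and the confinement of Dirac operators by such potentials is studied in \cite{NNO21}. Our construction also builds on the localised operators of \cite{KS19}.

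The earlier criteria are proved by verifying the positivity condition of Connes and Skandalis \cite{CS84}. Under \eqref{eq:intro}, that condition may fail for the bounded transforms (Example~\ref{ex:sharp}), so we take a different route. Section~\ref{sec:adiabatic} contains the analytic work: we determine the behaviour in norm, as $h\to0$, of the inverse of the confined operator associated to $(1-h)S+h\D$. The answer is expressed through an asymptotic morphism \cite{CH90}, in the graded form of \cite{HKT98}. In Section~\ref{sec:product} we deduce the product formula by a deformation argument modelled on Connes' tangent groupoid \cite[\S II.5]{Con94}. At $h=0$ the internal product becomes an external one, which was computed by Baaj and Julg \cite{BJ83}.

In Section~\ref{sec:submersion} we return to submersions. There \eqref{eq:intro} follows from a condition on principal symbols, and we obtain the product theorem and the factorisation of the Dirac operator of \cite{vdD22} on \emph{every} submersion (Theorem~\ref{thm:submersion} and Corollary~\ref{coro:submersion}). For bounded pseudodifferential representatives, product formulas of this kind go back to \cite{CS84}.

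\subsection{Notation}

All $C^*$-algebras, dense $*$-subalgebras and Hilbert modules are $\Z_2$-graded, and $[\cdot,\cdot]$ is the graded commutator. We write $\End_B(E)$ and $\End^0_B(E)$ for the adjointable and the compact operators on $E$, and $\theta_{\xi,\eta}$ for the operator $\psi\mapsto\xi\la\eta|\psi\ra$. Representations are suppressed from the notation. Unbounded operators are densely defined, and $\|\psi\|_\D:=\|\psi\|+\|\D\psi\|$. If $\D$ is regular, we put $F_\D:=\D(1+\D^*\D)^{-\frac12}$.

For a closed odd symmetric operator $\D$, let $\Lip(\D)$ be the span of the homogeneous $T\in\End_B(E)$ such that $T$ and $T^*$ preserve $\Dom\D$ and have bounded commutators with $\D$. These commutators extend to adjointable operators, and $\Lip(\D)$ is a Banach algebra for the norm $\|T\|+\|[\D,T]\|$. If $w\in\Lip(\D)$ is even and self-adjoint, then $\|[\D,e^{isw}]\|\leq|s|\,\|[\D,w]\|$ by Duhamel's formula. So for $g(t)=\int\hat g(s)e^{ist}ds$ in $C_c^\infty(\R)$ we have
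\begin{equation}\label{eq:calculus}
g(w)\in\Lip(\D),\qquad\|[\D,g(w)]\|\leq\|[\D,w]\|\int|s\hat g(s)|\,ds .
\end{equation}

\section{The KK-class of a non-regular operator}
\label{sec:class}

In this section $A$ and $B$ are $\sigma$-unital $C^*$-algebras, $E$ is a countably generated Hilbert $B$-module, and $\D$ is a closed odd symmetric operator on $E$.

\subsection{Weakly half-closed modules}

For an (ungraded) representation $\rho$ of $B$ on a Hilbert space $\mH_\rho$, let $\D^\rho$ be the closure of $\D\otimes1$ on the Hilbert space $E\otimes_\rho\mH_\rho$. We will use the local-global principle.

\begin{thm}[{\cite[Th\'eor\`eme 1.18]{Pie06}; see also \cite{KL12}}]\label{thm:local-global}
A closed symmetric operator $\D$ is regular and self-adjoint if and only if $\D^\rho$ is self-adjoint for every irreducible representation $\rho$.
\end{thm}

We also need the following consequence of weak compactness. For a closed operator $T$ on a \emph{Hilbert space},
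\begin{equation}\label{eq:weak}
\xi_n\in\Dom T,\quad\xi_n\to\xi,\quad\sup\nolimits_n\|T\xi_n\|<\infty\qquad\Longrightarrow\qquad\xi\in\Dom T .
\end{equation}

Each $T\in\Lip(\D)$ preserves the domains of $\D^\rho$ and $(\D^\rho)^*$, and its commutator with either operator is induced by $[\D,T]$. Therefore
\[
\Lloc(\D):=\big\{T\in\Lip(\D):T\Dom(\D^\rho)^*\subset\Dom\D^\rho\text{ for all irreducible }\rho\big\}
\]
is a closed left ideal in $\Lip(\D)$. We call $T\in\End_B(E)$ \emph{$\D$-compact} if for every $r>0$ there is a $K\in\End_B^0(E)$ with $\|(T-K)\psi\|\leq r\|\psi\|_\D$ for all $\psi\in\Dom\D$. This property passes to norm limits.

\begin{defn}
Let $A$ act essentially on $E$, and let $\A\subset A$ be a dense $*$-subalgebra. We call $(\A,E_B,\D)$ a \emph{weakly half-closed $A$-$B$-module} if every $a\in\A$ lies in $\Lloc(\D)$ and is $\D$-compact.
\end{defn}

Recall from \cite{Hil10} that $(\A,E_B,\D)$ is \emph{half-closed} if $\D$ is regular and each $a\in\A$ lies in $\Lip(\D)$, maps $\Dom\D^*$ into $\Dom\D$, and makes $a(1+\D^*\D)^{-\frac12}$ compact. In that case $(A,E_B,F_\D)$ is a Kasparov module \cite[Theorem 3.2]{Hil10}.

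A half-closed module with an essential representation is weakly half-closed. Indeed, regularity gives $(\D^\rho)^*=(\D^*)^\rho$, and $a\colon\Dom\D^*\to\Dom\D$ has a bounded commutator with $\D^*$, so $a\in\Lloc(\D)$. For $\D$-compactness take $K=e_na$, with $\{e_n\}$ an approximate unit of $\End^0_B(E)$.

For regular $\D$, the next lemma is due to Kaad and van Suijlekom \cite{KS19}.

\begin{lem}\label{lem:localise}
Let $v\in\Lloc(\D)$ be even and self-adjoint. Then the operator $\D_v:=\D v-\frac12[\D,v]$ with domain $\{\xi:v\xi\in\Dom\D\}$ is regular and self-adjoint, and $\Dom\D$ is a core for it.
\end{lem}
\begin{proof}
The restriction $L$ of $\D_v$ to $\Dom\D$ equals $v\D+\frac12[\D,v]$. It is symmetric, and $\overline L\subset\D_v\subset L^*$. So it suffices to show that $\overline L$ is regular and self-adjoint. By Theorem~\ref{thm:local-global}, we may assume that $E$ is a Hilbert space and $v\Dom\D^*\subset\Dom\D$.

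Consider the self-adjoint operator $P=\left(\begin{smallmatrix}0&\D^*\\\D&0\end{smallmatrix}\right)$, and put $R_n:=(1+iP/n)^{-1}$. If $v\Xi\in\Dom P$, then $R_n\Xi\to\Xi$, and
\[
PvR_n\Xi=R_nPv\Xi+\tfrac in PR_n[P,v]R_n\Xi
\]
is bounded in $n$. Now let $\xi\in\Dom L^*$, so that $v\xi\in\Dom\D^*$. Taking $\Xi=(0,\xi)$, we find $\xi_n\in\Dom\D^*$ converging to $\xi$ with $\D v\xi_n$ bounded. Thus $v\xi\in\Dom\D$ by \eqref{eq:weak}. We can therefore take $\Xi=(\xi,0)$, and we find such a sequence in $\Dom\D$. Hence $\xi\in\Dom\overline L$, again by \eqref{eq:weak}.
\end{proof}

\subsection{A confined representative}

Let $E^{\mathrm{op}}$ be the module $E$ with the opposite grading, and write
\[
\til E:=E\oplus E^{\mathrm{op}},\qquad\hat\D:=\D\oplus(-\D),\qquad\sigma:=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]

\begin{defn}
A \emph{weight} for $\D$ is an even operator $w\in\Lloc(\D)$ with dense range such that $0\leq w\leq1$ and $\|[\D,w]\|\leq1$. We let $w$ act on $\til E$ as $w\oplus w$, and define the \emph{confined operator}
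\[
\til\D:=\hat\D+\sigma w^{-1}=\begin{pmatrix}\D&w^{-1}\\w^{-1}&-\D\end{pmatrix},\qquad\Dom\til\D:=\Dom\hat\D\cap\Ran w .
\]
\end{defn}

\begin{prop}\label{prop:confine}
The operator $\til\D$ is odd, regular, self-adjoint and invertible, and $w\Dom\hat\D$ is a core for it. We have $\|\til\D^{-1}\|\leq2$, $\|\hat\D\til\D^{-1}\|\leq3$, and
\begin{equation}\label{eq:tight}
\big\|\til\D^{-1}-(w+r)^{-1}w\til\D^{-1}\big\|\leq2r\qquad(r>0).
\end{equation}
If $w$ is $\D$-compact, then $\til\D^{-1}$ is compact.
\end{prop}
\begin{proof}
The regular self-adjoint operator $\hat\D_w$ anticommutes with $\sigma$. So $\hat\D_w+\sigma$ has square $\hat\D_w^2+1$, and it has an inverse of norm at most $1$. Adding $\frac12[\hat\D,w]$, we see that $\til\D w=\hat\D w+\sigma$ has an adjointable inverse $N$ with $\|N\|\leq2$.

Thus the densely defined symmetric operator $\til\D$ is bijective with adjointable inverse $wN$, and hence it is regular and self-adjoint. The core is obtained from Lemma~\ref{lem:localise}. The estimates follow from $\hat\D wN=1-\sigma N$ and $\|r(w+r)^{-1}w\|\leq r$. Finally, $\til\D^{-1}$ is bounded into $\Dom\hat\D$. So if $w$ is $\D$-compact, then $w\til\D^{-1}$ is a norm limit of compact operators, and $\til\D^{-1}$ is compact by \eqref{eq:tight}.
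\end{proof}

The potential contributes only bounded terms to commutators with operators which carry a weight on both sides. To be precise, let $w'$ be a weight for a second operator $\D'$ on $E'$, and let $\epsilon=\pm1$. Suppose that $T\colon\til E'\to\til E$ is adjointable, that $T\Dom\hat\D'\subset\Dom\hat\D$, and that $\hat\D T-\epsilon T\hat\D'$ has an adjointable extension. Then $U:=wTw'$ maps $\Dom\til\D'$ into $\Dom\til\D$, and
\begin{equation}\label{eq:sandwich}
\til\D U-\epsilon U\til\D'=(\hat\D U-\epsilon U\hat\D')+\sigma Tw'-\epsilon wT\sigma
\end{equation}
has an adjointable extension as well. We combine this with a standard estimate (cf.\ \cite{BJ83}).

\begin{lem}\label{lem:intertwine}
Let $P$ be regular and self-adjoint on a Hilbert module $X$, let $P'$ be regular and symmetric on $X'$, and let $\epsilon=\pm1$. Let $U\colon X\to X'$ be adjointable with $U\Dom P\subset\Dom P'$, and suppose that $P'U-\epsilon UP$ has an adjointable extension $\delta$.
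\begin{enumerate}
\item If $P'$ is self-adjoint, then $\|F_{P'}U-\epsilon UF_P\|\leq\|\delta\|$.
\item If $P$ has compact resolvent, then $F_{P'}U-\epsilon UF_P$ and $F_{P'}^*U-\epsilon UF_P$ are compact.
\end{enumerate}
\end{lem}
\begin{proof}
By functional calculus we have the strongly convergent integral
\begin{equation}\label{eq:integral}
F_P=\frac1\pi\int_0^\infty\sum_{\lambda=\pm i\sqrt{1+\mu^2}}(P-\lambda)^{-1}\,d\mu .
\end{equation}
If $P'$ is self-adjoint, then
\begin{equation}\label{eq:resolvent}
(P'-\lambda)^{-1}U-U(\epsilon P-\lambda)^{-1}=-(P'-\lambda)^{-1}\delta(\epsilon P-\lambda)^{-1}.
\end{equation}
This operator has norm at most $\|\delta\|(1+\mu^2)^{-1}$, and it is compact in case (2). Integration proves both statements for self-adjoint $P'$. In general, replace $P'$ by $\left(\begin{smallmatrix}0&P'^*\\P'&0\end{smallmatrix}\right)$ and $U$ by $\binom UU$.
\end{proof}

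Now let $(\A,E_B,\D)$ be weakly half-closed. A \emph{localising sequence} is a sequence of even self-adjoint elements $a_n\in\A$ such that the subspaces $a_nA$ have dense span in $A$. One obtains such a sequence by approximating an even strictly positive element of $A$. For sufficiently small numbers $t_n>0$, the series
\begin{equation}\label{eq:weight}
w=\sum_nt_na_n^2
\end{equation}
converges in $A$ and in $\Lip(\D)$. Its sum is strictly positive in $A$, and it is a weight for $\D$. We represent $A$ on $\til E$ by $a\mapsto a\oplus0$. The symbol $w$ on its own will continue to mean $w\oplus w$.

\begin{thm}\label{thm:class}
Let $(\A,E_B,\D)$ be weakly half-closed, and let $w\in A$ be a strictly positive weight for $\D$. Then $(A,\til E_B,F_{\til\D})$ is a Kasparov module, and its class
\[
[\D]:=[F_{\til\D}]\in\KK(A,B)
\]
does not depend on $w$. If $(\A,E_B,\D)$ is half-closed, then $[\D]=[F_\D]$.
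\end{thm}
\begin{proof}
By Proposition~\ref{prop:confine}, $1-F_{\til\D}^2$ is compact. Let $w'\in A$ be another strictly positive weight, with confined operator $\til\D'$. We apply \eqref{eq:sandwich} and Lemma~\ref{lem:intertwine} to $U=waw'\oplus0$, for homogeneous $a\in\A$. Since $w\A w'$ is dense in $A$, we find that $F_{\til\D}a-(-1)^{\deg a}aF_{\til\D'}$ is compact for all homogeneous $a\in A$. The case $w'=w$ shows that we have a Kasparov module. The general case then shows that $(F_{\til\D}-F_{\til\D'})a$ is compact, so the two classes agree.

If the module is half-closed, we apply Lemma~\ref{lem:intertwine} with $P=\til\D$, $P'=\hat\D$ and $U=waw\oplus0$. As before, $(F_{\hat\D}-F_{\til\D})a$ is compact for all $a\in A$. Finally, $(A,\til E_B,F_{\hat\D})$ is the sum of $(A,E_B,F_\D)$ and a degenerate module.
\end{proof}

\section{The adiabatic limit}
\label{sec:adiabatic}

Here we prove the estimates on which Theorem~\ref{thm:main} rests. The goal is Proposition~\ref{prop:limit}.

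\begin{assumption}\label{ass:main}
Let $A$ be separable, and let $B$ and $C$ be $\sigma$-unital. Let $(\A,(E_1)_B,\D_1)$ be a weakly half-closed $A$-$B$-module. Let $(\B,(E_2)_C,\D_2)$ be a $B$-$C$-module which is weakly half-closed or half-closed. Let $(\A,E_C,\D)$ be a weakly half-closed $A$-$C$-module on $E:=E_1\hot_BE_2$, where $a\in A$ acts as $a\hot1$. Denote by $S$ the closure of the symmetric operator $\D_1\hot1$, and write $T_\xi\eta:=\xi\hot\eta$ for $\xi\in E_1$ and $\eta\in E_2$. We assume:
\begin{description}
\item[Connection condition:] for all $\xi$ in a dense graded subspace $\mathcal E_1\subset E_1$, we have
\[
\begin{pmatrix}0&T_\xi\\T_\xi^*&0\end{pmatrix}\in\Lip(\D\oplus\D_2);
\]
\item[G\aa rding condition:] there are a localising sequence $\{a_n\}\subset\A$ and constants $C_n$ such that $a_n\Dom\D\subset\Dom S$ and such that \eqref{eq:intro} holds for all $\psi\in\Dom\D$ and $h\in(0,1]$.
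\end{description}
\end{assumption}

Elements of $\Lip(\D_1)$ act on $E$ as elements of $\Lip(S)$, with $[S,T\hot1]=[\D_1,T]\hot1$. The submodule $\mW:=\Dom S\cap\Dom\D$ contains each $a_n\Dom\D$, so it is dense. For $h\in(0,1]$ we define the closed symmetric operator
\[
H_h:=\overline{\big((1-h)S+h\D\big)\big|_{\mW}} .
\]
Below, $c$ denotes a constant which may change from line to line, but which never depends on $h$.

\begin{lem}\label{lem:weight}
There is a strictly positive $w\in A$ which is a weight for both $\D_1$ and $\D$, such that $w\Dom\D\subset\mW$ and
\begin{equation}\label{eq:w}
\|Sw\psi\|\leq\|\psi\|_\D\quad(\psi\in\Dom\D),\qquad h\|w\D\psi\|\leq\|\psi\|_{H_h}\quad(\psi\in\mW,\ 0<h\leq1).
\end{equation}
\end{lem}
\begin{proof}
The map $Sa_n^2\colon\Dom\D\to E$ is bounded by the closed graph theorem. For $\psi\in\mW$ we can commute $a_n$ to the left on both sides of \eqref{eq:intro}. This gives $h\|a_n^2\D\psi\|\leq C_n'\|\psi\|_{H_h}$, with $C_n'$ independent of $h$. Now choose the $t_n$ in \eqref{eq:weight} small enough, and use that $S$ is closed.
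\end{proof}

We fix this $w$ from now on. The constants $C_n$ may grow arbitrarily fast, so we cannot treat $H_h$ globally as a perturbation of $\D$. We can do so after cutting off.

\begin{lem}\label{lem:H}
For each $h\in(0,1]$, the operator $w$ is a weight for $H_h$.
\end{lem}
\begin{proof}
We have $\|[H_h,w]\|\leq1$ by convexity, so we only need to show that $w\in\Lloc(H_h)$. By \eqref{eq:calculus}, smooth functions of $w$ lie in $\Lip(S)\cap\Lip(\D)$. They therefore preserve $\mW$ and lie in $\Lip(H_h)$. Pick $\chi\in C^\infty(\R,[0,1])$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. Fix $n$, and put
\[
v=v_n:=\chi(nw)w,\qquad u:=\chi(2nw).
\]
Then $uv=v$, and $u=u'w$ for a smooth function $u'$ of $w$. We claim that the symmetric operators $L_h:=H_hv-\frac12[H_h,v]$ on $\mW$ have regular self-adjoint closures.

For $h=1$ we use Lemma~\ref{lem:localise}, since $v\in\Lloc(\D)$. For $\psi\in\Dom\D$, the vectors $\chi(mw)\psi\in\mW$ converge to $\psi$, and $v\chi(mw)\psi=v\psi$ when $m\geq2n$. Hence $\mW$ is a core for $\D_v$, and $\overline{L_1}=\D_v$.

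For $\psi\in\mW$ we have $\D v\psi=u'w\D v\psi+[\D,u]v\psi$ and $Sv\psi=Swu'v\psi$. So \eqref{eq:w} gives
\[
\|\D v\psi\|\leq ch^{-1}\|v\psi\|_{H_h},\qquad\|Sv\psi\|\leq c\|v\psi\|_\D ,
\]
with $c$ depending on $n$. Consequently
\[
\|(L_{h'}-L_h)\psi\|\leq c\,|h'-h|\,h^{-1}\big(\|L_h\psi\|+\|\psi\|\big).
\]
By the Kato--Rellich theorem \cite[Theorem 4.5]{KL12}, a symmetric perturbation of relative bound less than $1$ preserves regular self-adjointness. So the claim passes from $h$ to every $h'\in(0,1]$ with $|h'-h|<h/c$. Starting from $1$, we reach each point of $(0,1]$ in finitely many steps. This proves the claim.

Now let $\rho$ be an irreducible representation of $C$, and let $\xi\in\Dom(H_h^\rho)^*$. Then $\xi$ lies in the domain of the adjoint of $(\overline{L_h})^\rho$, which is self-adjoint. So $\xi$ is a limit of algebraic tensors $\xi_m\in\mW\odot\mH_\rho$ for which $H_h^\rho v\xi_m$ converges. Therefore $v_n\xi\in\Dom H_h^\rho$ for every $n$, and
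\[
H_h^\rho v_n\xi=v_n(H_h^\rho)^*\xi+[H_h,v_n]\xi .
\]
We can write $v_n=w-n^{-1}p(nw)$, where $p\in C_c^\infty(\R)$ equals $t(1-\chi(t))$ for $t\geq0$. Thus $v_n\to w$, and the commutators $[H_h,v_n]$ are bounded uniformly in $n$ by \eqref{eq:calculus}. It follows from \eqref{eq:weak} that $w\xi\in\Dom H_h^\rho$.
\end{proof}

The weight $w$ thus gives us confined operators $\til\D_1$ on $\til E_1$, and $\til\D$ and $\til H_h$ on $\til E=\til E_1\hot_BE_2$. We write
\[
Q_h:=\til H_h^{-1},\qquad\til S:=\til\D_1\hot1 .
\]
A self-adjoint operator has no proper symmetric extension. This shows first that $\til H_1=\til\D$. It also shows that $\til S$ equals $\hat S+\sigma w^{-1}$ with domain $\Dom\hat S\cap\Ran w$. Indeed, if we write $\til\D_1^{-1}=wN_1$ as in Proposition~\ref{prop:confine}, then $\til S^{-1}=w(N_1\hot1)$, and $\hat S\til S^{-1}=1-\sigma(N_1\hot1)$ because $\hat S$ is closed.

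We will repeatedly use the functions $f_n(t):=(1+t^2/n^2)^{-1}$, which satisfy $|1-f_n(t)|\leq|t|/n$.

\begin{lem}\label{lem:Q}
The operator $wQ_h$ maps into $\Dom\til\D$, and for $h\leq\frac12$ also into $\Dom\til S$. We have
\begin{equation}\label{eq:Q}
\|h\til\D wQ_h\|\leq c\quad(0<h\leq1),\qquad\|\til SwQ_h\|\leq c\quad(0<h\leq\tfrac12).
\end{equation}
Moreover, $h\mapsto Q_h$ is a bounded norm-continuous map from $(0,1]$ to $\End_C^0(\til E)$.
\end{lem}
\begin{proof}
For $\psi\in\mW$, we get from \eqref{eq:w} that
\[
h\|\D w\psi\|\leq2\|\psi\|_{H_h},\qquad(1-h)\|Sw\psi\|\leq\|H_hw\psi\|+h\|\D w\psi\|\leq3\|\psi\|_{H_h}.
\]
Since $\D$ and $S$ are closed, these estimates extend to $\psi\in\Dom H_h$ (the second one for $h<1$). By Proposition~\ref{prop:confine} we have $\|Q_h\zeta\|_{\hat H_h}\leq5\|\zeta\|$. As $\til\D w=\hat\D w+\sigma$ and $\til Sw=\hat Sw+\sigma$, this proves \eqref{eq:Q}.

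For fixed $h$, the vectors $\zeta=\til H_hw\psi$ with $\psi\in\mW\oplus\mW$ are dense in $\til E$, by the core property in Proposition~\ref{prop:confine}. They satisfy
\[
(Q_{h'}-Q_h)\zeta=(h-h')Q_{h'}(\hat\D-\hat S)w\psi .
\]
So the bounded self-adjoint family $Q_h$ is strongly continuous. Since $f_n(\til\D)$ is compact, $f_n(\til\D)wQ_h$ is a norm-continuous family of compact operators. By \eqref{eq:Q} it lies within $c/(nh)$ of $wQ_h$. Hence $wQ_h$ is also compact and norm-continuous, and so is $Q_h$ by \eqref{eq:tight}.
\end{proof}

Next we use the connection condition. The algebra $\mK:=\End^0_B(\til E_1)$ acts on $\til E$, with $\theta_{\xi,\eta}$ acting as $T_\xi T_\eta^*$. The connection condition remains true for $\hat\D$ and $\xi\in\til{\mathcal E}_1:=\mathcal E_1\oplus\mathcal E_1^{\mathrm{op}}$, because on the second summand both the sign of $\D$ and the parity of $\xi$ are reversed. By \eqref{eq:sandwich}, $\theta_{w\xi,w\eta}$ therefore lies in $\Lip(\til\D)$ for $\xi,\eta\in\til{\mathcal E}_1$. These operators span a dense subspace of $\mK$. So \eqref{eq:resolvent} and Lemma~\ref{lem:intertwine}(1) give
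\begin{equation}\label{eq:commute}
\lim_{h\to0}\big\|[f(h\til\D),k]\big\|=0,\qquad\lim_{h\to0}\big\|[F_{h\til\D},k]\big\|=0\qquad(k\in\mK,\ f\in\mS).
\end{equation}
Here $\mS:=C_0(\R)$ is graded by even and odd functions. Since $\mS$ is nuclear, we obtain a $*$-homomorphism
\[
\varphi\colon\mK\hot\mS\to\mathfrak Q:=\frac{C_b\big((0,1],\End_C(\til E)\big)}{C_0\big((0,1],\End_C(\til E)\big)},\qquad\varphi(k\hot f):=\big[h\mapsto kf(h\til\D)\big].
\]

Let $x$ be the coordinate function on $\R$, viewed as an odd regular self-adjoint operator on $\mS$. We view $\til\D_1$ as an operator on the Hilbert module $\mK$, and define
\[
Z:=\overline{\til\D_1\hot1+1\hot x}\qquad\text{on }\mK\hot\mS .
\]
This is the external sum of \cite{BJ83}. It is regular and self-adjoint with resolvent in $\mK\hot\mS$, and algebraic tensor products of cores are cores for $Z$. Since the two summands anticommute, we have $Z^2\geq\frac14$, so that $Z^{-1}\in\mK\hot\mS$.

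\begin{prop}\label{prop:limit}
The class $[Q]\in\mathfrak Q$ of the family $\{Q_h\}$ is equal to $\varphi(Z^{-1})$.
\end{prop}
\begin{proof}
We take $h\leq\frac12$, and write $\approx$ for equality up to terms which tend to $0$ in norm as $h\to0$. Let $\mathfrak R$ be the closed right ideal of $\mathfrak Q$ generated by the range of $\varphi$. By \eqref{eq:Q},
\[
\big\|\big(1-f_n(\til S)f_n(h\til\D)\big)wQ_h\big\|\leq2c/n .
\]
Since $f_n(\til\D_1)\in\mK$, it follows that $[wQ]\in\mathfrak R$. The operator $(w+r)^{-1}$ multiplies $\mK$, so left multiplication by it preserves $\mathfrak R$. Hence $[Q]\in\mathfrak R$ by \eqref{eq:tight}. An approximate unit of $\mK\hot\mS$ gives a left approximate unit of $\mathfrak R$, so it now suffices to prove that
\begin{equation}\label{eq:test}
\varphi(y)[Q]=\varphi(yZ^{-1})
\end{equation}
for a set of elements $y$ with dense span in $\mK\hot\mS$.

Commuting $w$ to the right in the identity $w=w\til H_hQ_h$, we find that $w=(1-h)X_h+Y_h$, where
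\[
X_h:=\big(\til Sw-[\hat S,w]\big)Q_h,\qquad Y_h:=h\big(\til\D w-[\hat\D,w]\big)Q_h .
\]
Both families are uniformly bounded by \eqref{eq:Q}. For $f\in C_c(\R)$ and homogeneous $k\in\mK$ we have
\begin{equation}\label{eq:Y}
f(h\til\D)kY_h\approx(-1)^{\deg k}(xf)(h\til\D)\,kwQ_h .
\end{equation}
Indeed, if $k\in\Lip(\til\D)$, the difference is of order $h$. Both sides are bounded by $c\|k\|$, so the general case follows by density.

Now take $k=\theta_{\xi,\eta}$, with $\xi\in\til E_1$ and $\eta\in\Dom\hat\D_1$ homogeneous. Put
\[
j:=kw=\theta_{\xi,w\eta},\qquad j':=\theta_{\xi,\til\D_1w\eta}.
\]
We have $T_\eta^*\hat S\subset T_{\hat\D_1\eta}^*$ and $[\hat\D_1,w]^*=-[\hat\D_1,w]$. Therefore
\[
T_\eta^*X_h=T^*_{w\hat\D_1\eta+\sigma\eta+[\hat\D_1,w]\eta}\,Q_h=T^*_{\til\D_1w\eta}Q_h ,
\]
so that $kX_h=j'Q_h$. Together with \eqref{eq:Y}, this yields
\[
f(h\til\D)j=f(h\til\D)k\big((1-h)X_h+Y_h\big)\approx\Big(f(h\til\D)j'+(-1)^{\deg j}(xf)(h\til\D)j\Big)Q_h .
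\]
This is \eqref{eq:test} for the element $y$ defined by
\[
y^*:=Z(j^*\hot\bar f)=j'^*\hot\bar f+(-1)^{\deg j}j^*\hot x\bar f .
\]
Since $w\Dom\hat\D_1$ is a core for $\til\D_1$, the elements $j^*\hot\bar f$ span a core for $Z$. As $Z$ is invertible, the elements $y$ have dense span.
\end{proof}

\section{The internal Kasparov product}
\label{sec:product}

We keep Assumption~\ref{ass:main} and the notation of Section~\ref{sec:adiabatic}. Our first step is to replace $B$ by a separable subalgebra of $\mK$.

Choose countably many homogeneous elements $a\in\A$ with dense span, and let $\A_0$ be the dense $*$-subalgebra of $A$ generated by the elements $waw$. By \eqref{eq:sandwich}, each element of $\A_0$ lies in $\Lip(\til\D_1)$ and in $\Lip(\til H_h)$, with commutators bounded uniformly in $h$. Let $J$ be the intersection of $\mK$ with the $C^*$-subalgebra of $\End_B(\til E_1)$ generated by $A$, $\til\D_1^{-1}$ and $[\til\D_1,\A_0]$. Then $J$ is separable, and it contains the approximate unit $f_n(\til\D_1)$ of $\mK$. For homogeneous $a\in\A_0$ we have
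\[
a\til\D_1^{-1}=\til\D_1^{-1}\big((-1)^{\deg a}a+[\til\D_1,a]\til\D_1^{-1}\big).
\]
Hence $\til\D_1$, with domain $\til\D_1^{-1}J$, defines an unbounded Kasparov $A$-$J$-module. We denote its class by $\alpha\in\KK(A,J)$.

The triple $(J,\til E_C,F_{\til\D})$ is a Kasparov module by Lemma~\ref{lem:intertwine}, since a dense subspace of $\mK$ acts in $\Lip(\til\D)$. We denote its class by $[\til\D]_J\in\KK(J,C)$.

\begin{lem}\label{lem:reduce}
We have $[\D_1]\hot_B[\D_2]=\alpha\hot_J[\til\D]_J$.
\end{lem}
\begin{proof}
Let $e\in\KK(J,B)$ be the class of $(J,\til E_1,0)$. Since $J\hot_J\til E_1\simeq\til E_1$, we have $\alpha\hot_Je=[\D_1]$. By associativity, it remains to show that $e\hot_B[\D_2]=[\til\D]_J$.

Let $F_2$ be the bounded operator representing $[\D_2]$. The operator of $e$ is zero, so the positivity condition in the theorem of Connes and Skandalis \cite[Theorem A.3]{CS84} holds trivially. That theorem then only requires the operators
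\[
F_2T_\zeta^*-(-1)^{\deg\zeta}T_\zeta^*F_{\til\D},\qquad F_2^*T_\zeta^*-(-1)^{\deg\zeta}T_\zeta^*F_{\til\D}
\]
to be compact, for a set of homogeneous $\zeta$ with dense span in $\til E_1$.

If $\D_2$ is weakly half-closed, then $F_2=F_{\til\D_2}$ for a strictly positive weight $w_2\in B$, and $\til E_1\hot_B\til E_2=\til E$. We take $\zeta=w\xi w_2$ with $\xi\in\til{\mathcal E}_1$. Then $T_\zeta^*=w_2T_\xi^*w$, and compactness follows from \eqref{eq:sandwich} and Lemma~\ref{lem:intertwine}(2). If $\D_2$ is half-closed, we take $F_2=F_{\D_2}$ and $\zeta=w\xi$, and apply Lemma~\ref{lem:intertwine}(2) with $P=\til\D$ and $P'=\D_2$.
\end{proof}

We now introduce the deformation algebra
\[
\mJ:=\big\{(z,T)\in(J\hot\mS)\oplus C_b\big((0,1],\End_C^0(\til E)\big):[T]=\varphi(z)\big\}.
\]
With $\ev_0(z,T):=z$, it fits into the extension
\begin{equation}\label{eq:extension}
0\to C_0\big((0,1],\End^0_C(\til E)\big)\to\mJ\xrightarrow{\ \ev_0\ }J\hot\mS\to0 .
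\end{equation}
The algebras $A$ and $J$ act on $\mJ$ by the multipliers $(a\hot1,a)$ and $(j\hot1,j)$.

\begin{lem}\label{lem:cycles}
The algebra $\mJ$ is $\sigma$-unital, and the following triples are Kasparov modules:
\[
\big(A,\mJ_{\mJ},(F_Z,F_{\til H_h})\big),\qquad\big(J,\mJ_{\mJ},(1\hot F_x,F_{h\til\D})\big).
\]
\end{lem}
\begin{proof}
Since $\til\D_1^{-1}\in J$, we have $Z^{-1}\in J\hot\mS$. By Lemma~\ref{lem:Q} and Proposition~\ref{prop:limit}, $q:=(Z^{-1},Q)$ is therefore an odd self-adjoint element of $\mJ$.

Each $Q_h$ has dense range. So for $T$ in the kernel of $\ev_0$, Dini's theorem shows that $q^2(q^2+r)^{-1}T\to T$ as $r\to0$. Moreover, $\ev_0(q\mJ)$ is dense in $J\hot\mS$. Hence $q\mJ$ is dense in $\mJ$. It follows that $\mJ$ is $\sigma$-unital, and that $q^{-1}$ is a regular self-adjoint operator on $\mJ$ with resolvent in $\mJ$. Its bounded transform is $G:=(F_Z,F_{\til H_h})$, and $1-G^2\in\mJ$.

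For homogeneous $a\in\A_0$, we express $[G,a]$ by means of \eqref{eq:integral}. The integrand lies in $\mJ$. Applying \eqref{eq:resolvent} to $Z$ and to each $\til H_h$, we see that its norm is at most $c(1+\mu^2)^{-1}$. Thus $[G,a]\in\mJ$.

For the second triple, \eqref{eq:commute} shows that $G':=(1\hot F_x,F_{h\til\D})$ is a multiplier of $\mJ$. For $j\in J$, the commutator $[G',j]=(0,[F_{h\til\D},j])$ lies in $\mJ$ by \eqref{eq:commute} and Lemma~\ref{lem:intertwine}(2). Finally, $j(1-G'^2)=(j\hot f_1,jf_1(h\til\D))\in\mJ$.
\end{proof}

\begin{lem}\label{lem:injective}
The map $(\ev_0)_*\colon\KK(A,\mJ)\to\KK(A,J\hot\mS)$ is injective.
\end{lem}
\begin{proof}
The ideal in \eqref{eq:extension} is contractible. The functor $\KK(A,\cdot)$ is half-exact on extensions with a grading-preserving completely positive contractive section (\cite{Ska85}, \cite[Theorem 19.5.7]{Bla98}). So we need to lift $\varphi|_{J\hot\mS}$ to a completely positive contraction with values in $C_b((0,1],\End_C^0(\til E))$. Averaging over $\Z_2$ then makes the lift preserve the grading.

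By Arveson's theorem \cite[Theorem 6]{Arv77}, applied to the unitisations, the liftable completely positive contractions from a separable $C^*$-algebra to a quotient $C^*$-algebra form a point-norm closed set. It therefore suffices to approximate $\varphi$ by liftable maps.

For $i\in I:=\{-n^2,\dots,n^2\}$, let $g_i(t):=\max(0,1-|nt-i|)^{1/2}$. The column $V_h:=(g_i(h\til\D))_{i\in I}$ is a compact contraction $\til E\to\C^I\otimes\til E$, and it is norm-continuous in $h$. Let $\tau$ be the reflection $i\mapsto-i$ on $\C^I$. Then
\[
\Theta(j\hot f):=\tau^{\deg j}\diag\big(f(i/n)\big)_{i\in I}\otimes j
\]
defines a $*$-homomorphism on $J\hot\mS$. So $z\mapsto V_h^*\Theta(z)V_h$ is a completely positive contraction. With $\epsilon=(-1)^{\deg j}$, we obtain from \eqref{eq:commute} that
\[
V_h^*\Theta(j\hot f)V_h=\sum_if(i/n)\,g_{\epsilon i}(h\til\D)\,j\,g_i(h\til\D)\approx j\sum_if(i/n)g_i^2(h\til\D).
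\]
Since $\sum_if(i/n)g_i^2\to f$ uniformly as $n\to\infty$, these maps give the required approximation.
\end{proof}

\begin{thm}\label{thm:main}
Under Assumption~\ref{ass:main}, we have
\[
[\D]=[\D_1]\hot_B[\D_2]\in\KK(A,C).
\]
\end{thm}
\begin{proof}
Let $\gamma\in\KK(A,\mJ)$ and $\beta\in\KK(J,\mJ)$ be the classes from Lemma~\ref{lem:cycles}, and let $[x]\in\KK(\C,\mS)$ be the class of $x$. Then $(\ev_0)_*\gamma=[Z]$ and $(\ev_0)_*\beta=1_J\hot[x]$. By \cite{BJ83}, the external sum $Z$ represents the external product $\alpha\hot_J(1_J\hot[x])$. Hence $\gamma=\alpha\hot_J\beta$ by Lemma~\ref{lem:injective}.

Evaluation at $h=1$ maps $\mJ$ onto $\End_C^0(\til E)$, and so defines a class $m=[(\mJ,\til E,0)]\in\KK(\mJ,C)$. We have $\beta\hot_{\mJ}m=[\til\D]_J$. Since $\til H_1=\til\D$, we also have $\gamma\hot_{\mJ}m=[\D]$. Thus $[\D]=\alpha\hot_J[\til\D]_J$, and Lemma~\ref{lem:reduce} completes the proof.
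\end{proof}

\subsection{Comparison with positivity conditions}

For a state $\omega$ of $C$ and $\phi\in E$, we write $\|\phi\|_\omega:=\omega(\la\phi|\phi\ra)^{1/2}$.

\begin{coro}\label{coro:angle}
Consider three modules as in Assumption~\ref{ass:main} which satisfy the connection condition. Let $\{a_n\}$ be a localising sequence with $a_n\Dom\D\subset\Dom S$. Suppose there are $\kappa_n\in[0,1)$ and $c_n\geq0$ such that, for all states $\omega$, all $\psi\in\Dom\D$, and $\phi=a_n\psi$,
\begin{equation}\label{eq:angle}
\re\omega\big(\la S\phi|\D\phi\ra\big)\geq-\kappa_n\|S\phi\|_\omega\|\D\phi\|_\omega-c_n\|\psi\|\big(\|S\phi\|_\omega+\|\D\phi\|_\omega+\|\psi\|\big).
\end{equation}
Then $[\D]=[\D_1]\hot_B[\D_2]$.
\end{coro}
\begin{proof}
Put $s:=(1-h)\|S\phi\|_\omega$ and $d:=h\|\D\phi\|_\omega$. Then
\begin{align*}
\|H_h\phi\|^2\geq\|H_h\phi\|_\omega^2&\geq s^2+d^2-2\kappa_nsd-2c_n\|\psi\|\big(s+d+\|\psi\|\big)\\
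&\geq\frac{1-\kappa_n}2(s^2+d^2)-\Big(\frac{4c_n^2}{1-\kappa_n}+2c_n\Big)\|\psi\|^2 .
\end{align*}
Dropping $s^2$ and taking the supremum over $\omega$, we obtain \eqref{eq:intro}.
\end{proof}

\begin{coro}\label{coro:positivity}
Consider half-closed modules $(\A,(E_1)_B,\D_1)$, $(\B,(E_2)_C,\D_2)$ and $(\A,(E_1\hot_BE_2)_C,\D)$ which satisfy the connection condition, with $A$ acting essentially on $E_1$. Let $\{a_n\}$ be any localising sequence with $a_n\Dom\D\subset\Dom S$. Suppose that, for all $\psi\in\Dom\D$ and $\phi=a_n\psi$,
\[
\la S\phi|\D\phi\ra+\la\D\phi|S\phi\ra\geq-c_n\Big(\big\la\phi\big|(1+\D^*\D)^{\frac12}\phi\big\ra+\la\psi|\psi\ra\Big).
\]
Then $[F_\D]=[F_{\D_1}]\hot_B[F_{\D_2}]$.
\end{coro}
\begin{proof}
The Cauchy--Schwarz inequality gives $\omega\big(\la\phi|(1+\D^*\D)^{1/2}\phi\ra\big)\leq\|\phi\|_\omega(\|\phi\|_\omega+\|\D\phi\|_\omega)$. So \eqref{eq:angle} holds with $\kappa_n=0$. Theorem~\ref{thm:class} identifies the classes.
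\end{proof}

\begin{remark}
In particular, the differentiability condition, the strong form of local positivity, and the almost idempotent approximate unit in \cite{vdD23} are all unnecessary. The same holds for the assumption of \cite{KS19} that the cut-offs commute with $\D_1$. We do not treat non-essential representations on $E_1$, which are allowed in \cite{Kuc97,KS19}, nor the more flexible form of the domain condition in \cite{Kuc97}.
\end{remark}

\begin{example}[Sharpness]\label{ex:sharp}
Take $A=B=C=E_2=\C$, $\D_2=0$ and $a_n=1$. Let $S=\D_1$ and $\D$ be odd self-adjoint operators with compact resolvents. The connection condition is then automatic, and the product formula says that $S^+$ and $\D^+$ have the same index. On $\ell^2$, let $\Lambda:=\diag(1,2,3,\dots)$, and let $U$ be the unilateral shift.
\begin{enumerate}
\item For $S^+=\Lambda$ and $\D^+=U\Lambda$ we have $\Dom S=\Dom\D$, and \eqref{eq:angle} holds with $\kappa_n=1$ and $c_n=0$. The indices are $0$ and $-1$. So $\kappa_n=1$ cannot be allowed.
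\item For $S^+=\Lambda^r$ with $0<r\leq1$, and the same $\D$, we have $\Dom\D\subset\Dom S$ and $|\la S\psi|\D\psi\ra|\leq c\|(1+\D^2)^{(1+r)/4}\psi\|^2$. The indices again differ. So the error term of order $1$ cannot be replaced by one of order $1+r$, even when $\kappa_n=0$.
\item On $\ell^2\otimes\C^2$, take $S^+=\Lambda\otimes1$ and $\D^+=\Lambda\otimes d$, where
\[
d:=u\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad u:=\begin{pmatrix}-1&0\\0&i\end{pmatrix}.
\]
The polynomial $\det(t+d)=t(t-2)+i(2t-3)$ has no real root. So $(1-h)+hd$ is invertible for all $h\in[0,1]$, and the G\aa rding condition holds. Modulo compact operators, $[F_S,F_\D]$ equals $1\otimes(u+u^*)$ in each degree, so its essential spectrum contains $-2$. The positivity condition of Connes and Skandalis therefore fails for these bounded transforms, even in the relaxed form used in \cite{vdD22,vdD23}, which admits any lower bound greater than $-2$.
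\end{enumerate}
\end{example}

\section{Factorisation on an arbitrary submersion}
\label{sec:submersion}

From now on $B$ denotes a manifold. Let $\pi\colon M\to B$ be a surjective submersion of manifolds without boundary, with a smooth metric along the fibres. For a graded hermitian vector bundle $\bE\to M$, integration over the fibres gives a $C_0(B)$-valued inner product on $\Gamma_c^\infty(M,\bE)$. We denote the completion by $L^2_\pi(\bE)$. A differential operator on $\bE$ is \emph{$\pi$-elliptic} if it is $C^\infty(B)$-linear and elliptic on each fibre. All operators are defined on $\Gamma_c^\infty$ and then closed.

We need the elliptic estimate in the following uniform version.

\begin{lem}\label{lem:Garding}
Let $\Omega\subset\R^{p+q}$ be open, and let $\lambda$ range over a compact space. Consider the operators
\[
P_{\lambda,h}=\sum_{i=1}^pa_i(\cdot,\lambda)\partial_i+h\sum_{j=1}^qb_j(\cdot,\lambda)\partial_{p+j}+a_0(\cdot,\lambda),
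\]
with jointly continuous matrix coefficients. Suppose that $\sum a_i\xi_i+\sum b_j\eta_j$ is everywhere invertible for $0\neq(\xi,\eta)\in\R^{p+q}$. Then for each compact $K\subset\Omega$ there is a constant $c$ such that
\[
\sum_i\|\partial_i\psi\|+h\sum_j\|\partial_{p+j}\psi\|\leq c\big(\|P_{\lambda,h}\psi\|+\|\psi\|\big)
\]
for all $\lambda$, all $h\in[0,1]$, and all smooth $\psi$ supported in $K$.
\end{lem}
\begin{proof}
Freeze the coefficients at a point of $K$. The estimate then follows from Plancherel's theorem, since the symbol at $(\xi,\eta)$ is bounded below by a uniform multiple of $|\xi|+h|\eta|$. For $\psi$ supported in a small ball around that point, with a radius independent of $\lambda$ and $h$, the error made by freezing can be absorbed into the left-hand side. Finally we use a finite partition of unity, whose commutators with $P_{\lambda,h}$ are uniformly bounded.
\end{proof}

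\begin{prop}\label{prop:vertical}
Every odd, symmetric, $\pi$-elliptic first-order differential operator $\D$ on $\bE$ defines a weakly half-closed module $(C_c^\infty(M),L^2_\pi(\bE),\D)$, and hence a class $[\D]\in\KK(C_0(M),C_0(B))$.
\end{prop}
\begin{proof}
Let $f\in C_c^\infty(M)$. Since $\D$ has first order, $f\in\Lip(\D)$. The irreducible representations of $C_0(B)$ are the evaluations at points $b\in B$, and the corresponding operator $\D^\rho$ is the minimal extension $\D_b$ on the fibre over $b$. By elliptic regularity, $f\Dom\D_b^*$ consists of compactly supported $H^1$-sections, and these belong to $\Dom\D_b$. Thus $f\in\Lloc(\D)$.

To prove $\D$-compactness, we may assume that $f$ is supported in a product chart $U\times V$, with $U\subset\T^p$ and $V\subset B$. We trivialise $\bE$ over this chart and absorb the volume density into the trivialisation. Choose $g\in C_c^\infty(U\times V)$ with $gf=f$, and let $\Pi_n$ be the projection onto the Fourier modes of length at most $n$ on $\T^p$. Then $g\Pi_nf$ is a finite sum of operators $\theta_{\xi,\eta}$. Lemma~\ref{lem:Garding}, with $q=0$ and $\lambda=b$, gives
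\[
\|(f-g\Pi_nf)\psi\|\leq\frac cn\sup_b\|(f\psi)(b)\|_{H^1}\leq\frac{c'}n\|\psi\|_\D .\qedhere
\]
\end{proof}

\begin{remark}
If $\D$ is regular, then $[\D]$ is the class studied in \cite{vdD22}, by Theorem~\ref{thm:class}. In general, it is still the class of the localised representative $\sum_j\chi_jF_{\phi_j\D\phi_j}\chi_j$ of \cite[\S2.4]{vdD22}, a construction due to Higson. Here $\{\chi_j^2\}$ is a locally finite partition of unity with $\chi_j\in C_c^\infty(M,\R)$, and $\phi_j\in C_c^\infty(M,\R)$ equals $1$ near the support of $\chi_j$.

Indeed, $\overline{\phi_j\D\phi_j}=\D_{\phi_j^2}$ is regular and self-adjoint by Lemma~\ref{lem:localise}. For $f\in C_c^\infty(M)$, we apply Lemma~\ref{lem:intertwine} with $P=\til\D$, $P'=\D_{\phi_j^2}$ and $U=(\chi_jf,0)$. Multiplying by $\chi_j$ and summing over $j$, we see that the localised representative, extended by zero to $\til E$, is a locally compact perturbation of $F_{\til\D}$.
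\end{remark}

\begin{assumption}\label{ass:submersion}
Let $M\xrightarrow{\pi}B\xrightarrow{\pi'}B_0$ be submersions as above. Let $\D_V$ be $\pi$-elliptic on $\bE_V\to M$, let $\D_B$ be $\pi'$-elliptic on $\bE_B\to B$, and let $\D$ act on $\bE:=\bE_V\hot\pi^*\bE_B$. All three are odd symmetric first-order differential operators. On the fibres of $\pi'\pi$ we use the product of the two volume densities, so that $L^2_\pi(\bE_V)\hot_{C_0(B)}L^2_{\pi'}(\bE_B)\simeq L^2_{\pi'\pi}(\bE)$. We assume:
\begin{enumerate}
\item $[\D,f\circ\pi]=1\hot[\D_B,f]$ for all $f\in C^\infty(B)$;
\item $\D+t\,\D_V\hot1$ is $\pi'\pi$-elliptic for every $t\geq0$.
\end{enumerate}
\end{assumption}

\begin{thm}\label{thm:submersion}
Under Assumption~\ref{ass:submersion}, we have
\[
[\D]=[\D_V]\hot_{C_0(B)}[\D_B]\in\KK\big(C_0(M),C_0(B_0)\big).
\]
\end{thm}
\begin{proof}
By Proposition~\ref{prop:vertical}, all three operators define weakly half-closed modules. We verify the two conditions of Assumption~\ref{ass:main}.

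Let $\xi\in\Gamma_c^\infty(M,\bE_V)$ be homogeneous. Both $T_\xi$ and $T_\xi^*$ preserve smooth compactly supported sections. By (1), the operator $\D T_\xi-(-1)^{\deg\xi}T_\xi\D_B$ is $C^\infty(B)$-linear. It is therefore given by a compactly supported smooth bundle map $\pi^*\bE_B\to\bE$, and so it is bounded. By symmetry, the corresponding commutator with $T_\xi^*$ is bounded too. Passing to closures gives the connection condition.

Next, choose local coordinates $(y,x,z)$ on $M$ with $\pi(y,x,z)=(x,z)$ and $\pi'(x,z)=z$. Up to terms of order zero, we have
\[
S=\sum_is_i\partial_{y_i},\qquad\D=\sum_id_i\partial_{y_i}+\sum_jb_j\partial_{x_j},
\]
where $s_i=[\D_V,y_i]\hot1$, and $b_j=1\hot[\D_B,x_j]$ by (1). So $H_h$ has the form considered in Lemma~\ref{lem:Garding}, with $\lambda=(h,z)$ and $h\in[0,1]$. We need the matrix
\[
\sum_i\big((1-h)s_i+hd_i\big)\xi_i+\sum_jb_j\eta_j
\]
to be invertible for $(\xi,\eta)\neq0$. For $h>0$ it is the symbol of $H_h$ at $(\xi,\eta/h)$, which is invertible by (2). For $h=0$ it is a sum of two anticommuting skew-adjoint matrices, at least one of which is invertible, so its square is negative definite.

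Applying the lemma and taking the supremum over $z$, we find that
\[
\|S\phi\|+h\|\D\phi\|\leq c\big(\|H_h\phi\|+\|\phi\|\big)
\]
for all smooth $\phi$ supported in a fixed compact subset of the chart. Let $\{a_n\}$ be a smooth partition of unity whose members are compactly supported in such charts, and take $\phi=a_n\psi$. The case $h=1$ shows that $a_n$ maps $\Dom\D$ continuously into $\Dom S$. The estimate then extends to all $\psi\in\Dom\D$, which gives the G\aa rding condition. Now apply Theorem~\ref{thm:main}.
\end{proof}

Taking $B_0$ to be a point, we obtain the main results of \cite[\S4 and \S5]{vdD22} without any hypothesis on the domain of $\D_V^*$. As in that paper, the tensor sum is formed with a hermitian connection $\nabla$ which differentiates along the horizontal distribution.

\begin{coro}\label{coro:submersion}
Let $\pi\colon M\to B$ be a submersion of Riemannian manifolds.
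\begin{enumerate}
\item Let $\D_V$ and $\D_B$ be odd symmetric first-order differential operators, with $\D_V$ $\pi$-elliptic on $M$ and $\D_B$ elliptic on $B$. Then $\D_V\hot1+1\hot_\nabla\D_B$ represents $[\D_V]\hot_{C_0(B)}[\D_B]$. So does every odd symmetric first-order differential operator with the same principal symbol.
\item If $\pi$ is a Riemannian submersion of even-dimensional spin$^c$ manifolds, with vertical Dirac operator $\D_V$, then the Dirac operators of $M$ and $B$ satisfy $[\D_M]=[\D_V]\hot_{C_0(B)}[\D_B]$.
\end{enumerate}
\end{coro}
\begin{proof}
Let $\D$ be an operator as in (1), and split a covector $\xi$ into its vertical and horizontal parts. The principal symbol of $\D+t\D_V\hot1$ at $\xi$ is
\[
(1+t)\,\sigma_V(\xi_V)\hot1+1\hot\sigma_B(\xi_H),
\]
where $\sigma_V$ and $\sigma_B$ are the symbols of $\D_V$ and $\D_B$. This gives condition (1) of Assumption~\ref{ass:submersion}. The two terms are skew-adjoint and anticommute, which gives condition (2). Statement (2) is a special case, since $\D_M$ has the principal symbol of the tensor sum under the decomposition of the spinor bundle in \cite[\S3]{KS18}.
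\end{proof}

\begin{example}[A non-regular vertical Dirac operator]
Let $M_0$ be the strip $(-1,1)\times\R$ with the half-line $[0,1)\times\{0\}$ removed. Give $M:=M_0\times\T^2$ the flat metric and the trivial spin$^c$ structure, and consider the Riemannian submersion $\pi(x,y,\theta,\theta'):=(x,\theta')$ onto $B:=(-1,1)\times\T$. The vertical Dirac operator is given by $\D_V^+=\partial_y+i\partial_\theta$.

If $\D_V$ were regular, it would remain so after restriction to the slice $\theta'=0$ and to the reducing submodule of sections independent of $\theta$. This restriction is unitarily equivalent to $(-i\partial_y)\oplus(i\partial_y)$ on $M_0$, which is not regular by \cite[\S2.1.1]{vdD22}. So $\D_V$ does not define a half-closed module, and the theorems of \cite{KS19,vdD22,vdD23} do not apply to it. Corollary~\ref{coro:submersion} nevertheless gives the factorisation $[\D_M]=[\D_V]\hot_{C_0(B)}[\D_B]$.
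\end{example}

\end{document}
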